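\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Bounded expansion and the elimination of light vertices]
{Classes with Bounded Expansion and the Elimination of Light Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez proved that, in a class with bounded
expansion, transitive fraternal augmentations of any fixed length and of
bounded indegree can be computed in linear time. We give a short
self-contained proof. Our algorithm is the usual degeneracy algorithm, with
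the degree replaced by a sum in which a vertex reached in $\ell$ steps counts
$K^{-\ell}$. Its analysis consists of two inequalities and uses a single grad
of the input graph. It yields, deterministically and in linear time, an order
witnessing $\wcol_r(G)\leq 1+\lceil16\nabla_{r-1}(G)\rceil^r$, and all the
augmentations are read off this order. We also derive, with full proofs, the
linear time algorithms for short distances, low tree-depth colorings, and
counting and listing the copies of a fixed graph.
\end{abstract}

\maketitle

\section{Introduction}

Many algorithms for sparse graphs begin by coloring the input so that any few
color classes induce a graph of small tree-depth. Ne\v set\v ril and Ossona de
Mendez \cite{NO1} showed that a bounded number of colors suffices exactly in
the classes with bounded expansion. In \cite{NO2} they made this effective.
The main theorem there (Theorem~4.3) says that, for a class with bounded
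expansion and a fixed integer $c$, a transitive fraternal augmentation
$\vec G_1\subseteq\dots\subseteq\vec G_c$ of a graph of the class can be
computed in linear time; the indegrees obtained are bounded. Their algorithms
for distances, subgraph isomorphism and local first-order properties all start
from it.

The difficulty in their proof is to show that an augmented graph is sparse
enough to be augmented again. For this the grads of each graph are bounded by
grads of higher rank of the preceding one, using a result of \cite{NO1} on
families of overlapping balls. Har-Peled and Quanrud \cite{HQ} later gave a
probabilistic treatment of such families. One still has to iterate it along the
sequence, and then a further argument is needed to get an order or a coloring
from the last digraph.

A second approach uses the weak coloring numbers of Kierstead and Yang
\cite{KY}, which Zhu \cite{Zhu} bounded in terms of grads. The now usual proof
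bounds the admissibility by the density of shallow topological minors
\cite{GKRSS}, and the weak coloring numbers by the admissibility; see the
survey \cite{Sie}. Dvo\v r\'ak \cite{Dv} computes a suitable order in linear
time, but does so with the first-order data structure of \cite{DKT}, which
itself builds on \cite{NO2}. Other greedy orders are studied in
\cite{BLS,NPRRS}. The recent preprint \cite{SC} relates strong coloring numbers
to shallow minors by a layered construction; we have seen only an excerpt of
it and make no claim about how the methods compare.

We construct the order directly. To each vertex we attach a number, its
\emph{load}, and we repeatedly remove a vertex of load at most $1/2$. Such a
removal increases no load (Lemma~\ref{lem:drop}), and the average load of the
remaining vertices is always at most $1/4$ (Lemma~\ref{lem:avg}). These two
facts give the existence of the order, its quality and the running time. There
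is no induction on the rank, no admissibility, no family of overlapping balls,
and no estimate for the grads of an auxiliary graph. No result from the
literature is used in the proofs.

Several ideas are borrowed. The model is the smallest-last algorithm
\cite{MB}, run in rounds as in \cite{BE}. Replacing a removed vertex by
shortcuts is familiar from Gaussian elimination and from contraction
hierarchies \cite{GSSD}. Random shallow minors are used to bound densities in
\cite{Zhu,HQ}. Our random minor combines the truncated geometric radii of
Linial and Saks \cite{LS} with the assignment rule of Miller, Peng and Xu
\cite{MPX}. That bounds exponential in the length behave well under
concatenation of paths is also exploited in \cite{DGJOR}. Our contribution is
the load, which is at once a decreasing potential for the algorithm and a bound
on the probability of a conflict in the random minor. The deductions made from
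the order follow known lines.

Section~\ref{sec:def} contains the definitions. The order is constructed in
Section~\ref{sec:elim} and the main theorem follows in Section~\ref{sec:aug}.
The remaining sections recover the applications drawn from it in \cite{NO2}.
The results of \cite{NO2} on separators and on recognizing bounded tree-depth
do not depend on that theorem and are not discussed.

\section{Grads, orders and augmentations}
\label{sec:def}

Graphs are finite and simple. The input graph $G$ has $n$ vertices and $m$
edges and is given by adjacency lists. All algorithms are deterministic and
run on a random access machine with words of $O(\log n)$ bits.

\begin{definition}
A \emph{ball of radius at most $s$} is a set of vertices inducing a connected
subgraph of radius at most $s$. The \emph{quotient} by a family of disjoint
balls has these balls as vertices, two of them being adjacent when an edge of
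$G$ joins them. The \emph{grad} $\nabla_s(G)$ is the largest ratio of edges to
vertices in the quotient by a nonempty family of disjoint balls of radius at
most $s$. A class has \emph{expansion bounded by $f$} if
$\nabla_s(G)\leq f(s)$ for all its members $G$ and all $s\geq0$. It has
\emph{bounded expansion} if there is such an $f$, which we take to be positive.
\end{definition}

\begin{definition}
Given a linear order on $V(G)$, let $W_s(u)$ be the set of vertices $x$ such
that some walk (equivalently, path) of length at most $s$ from $u$ to $x$ has
$x$ as its least vertex. In particular $u\in W_s(u)$. The \emph{weak coloring
number} $\wcol_s(G)$ is the minimum of $\max_u|W_s(u)|$ over all orders.
\end{definition}

\begin{definition}
A \emph{transitive fraternal augmentation} of $G$ is a sequence of loopless
digraphs $\vec G_1\subseteq\vec G_2\subseteq\cdots$ on $V(G)$, starting with
an orientation of $G$, which obeys two rules for all distinct $x,y,z$:
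\begin{itemize}
\item arcs $(x,z),(z,y)$ in $\vec G_i$ require the arc $(x,y)$ in
$\vec G_{i+1}$;
\item arcs $(x,z),(y,z)$ in $\vec G_i$ require $(x,y)$ or $(y,x)$ in
$\vec G_{i+1}$.
\end{itemize}
\end{definition}

\section{Elimination of light vertices in linear time}
\label{sec:elim}

In this section $r$ and $K$ are positive integers with
$K\geq16\nabla_{r-1}(G)$. In particular $m\leq Kn$.

\subsection{Theory}

Let $S\subseteq V(G)$; it will be the set of vertices not yet removed. An
\emph{$S$-path} is a path of $G$ with no inner vertex in $S$. For any two
vertices $u,x$ of $G$, let $d_S(u,x)$ be the least length of an $S$-path
between them, or $\infty$ if there is none.

\begin{definition}
Put $w_S(u,x)=K^{-d_S(u,x)}$ if $d_S(u,x)\leq r$, and $w_S(u,x)=0$ otherwise.
The \emph{load} of a vertex $u$, whether in $S$ or not, is
\[
L_S(u)=\sum_{x\in S\setminus\{u\}}w_S(u,x).
\]
The vertex $u$ is \emph{light} (for $S$) if $L_S(u)\leq1/2$.
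\end{definition}

\begin{lemma}
\label{lem:drop}
Let $v\in S$ be light. Then $L_{S-v}(v)=L_S(v)$ and, for every vertex
$u\neq v$,
\[
L_{S-v}(u)\leq L_S(u)-\tfrac12w_S(u,v).
\]
\end{lemma}

\begin{proof}
The equality is immediate. An $(S-v)$-path either avoids $v$ or splits at $v$
into two $S$-paths, so for distinct $u,v,x$ we have
\begin{equation}
\label{eq:rec}
d_{S-v}(u,x)=\min\{d_S(u,x),\ d_S(u,v)+d_S(v,x)\}.
\end{equation}
Hence $w_{S-v}(u,x)\leq w_S(u,x)+w_S(u,v)w_S(v,x)$. Summing over
$x\in S\setminus\{u,v\}$ gives
$L_{S-v}(u)\leq L_S(u)-w_S(u,v)+w_S(u,v)L_S(v)$.
\end{proof}

\begin{lemma}
\label{lem:avg}
If every vertex outside $S$ is light, then $\sum_{x\in S}L_S(x)\leq|S|/4$.
\end{lemma}

\begin{proof}
Choose independent random integers $t_x\in\{0,\dots,r-1\}$ for $x\in S$, with
$\Pr(t_x\geq j)=K^{-j}$ for $0\leq j<r$. The \emph{bid} of $x$ for a vertex
$u\notin S$ is $t_x-d_S(u,x)$. It is nonnegative with probability at most
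$w_S(u,x)$. Let $V_x$ consist of $x$ and of all $u\notin S$ for which the bid
of $x$ is nonnegative and strictly larger than every other bid.

The sets $V_x$ are disjoint. Let $u\in V_x\setminus\{x\}$ and follow a shortest
$S$-path from $u$ to $x$. Until $x$ is reached, each step raises the bid of $x$
by one and any other bid by at most one. So this path, of length at most $t_x$,
stays in $V_x$. Thus the $V_x$ are balls of radius at most $r-1$, and their
quotient has at most $\nabla_{r-1}(G)|S|\leq K|S|/16$ edges.

We claim that, for distinct $x,y\in S$, the balls $V_x$ and $V_y$ are adjacent
with probability at least $\frac K2w_S(x,y)$. Let $\ell=d_S(x,y)$. The claim
is trivial if $\ell=1$ or $\ell>r$. Otherwise let $u\notin S$ be the neighbor
of $y$ on a shortest $S$-path from $x$ to $y$. The bid of $x$ for $u$ is
nonnegative with probability $K^{-(\ell-1)}=Kw_S(x,y)$. Independently, all the
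other bids for $u$ are negative with probability at least $1-L_S(u)\geq1/2$.
When both events occur, $u\in V_x$, which proves the claim.

Counting the expected number of edges of the quotient, we get
\[
\frac K4\sum_{x\in S}L_S(x)
=\sum_{\{x,y\}\in\binom S2}\frac K2\,w_S(x,y)\leq\frac K{16}|S|.\qedhere
\]
\end{proof}

\subsection{The algorithm}

Each $v\in S$ has a list $A[v]$ of entries $(x,\ell)$, where $x$ is a vertex
and $1\leq\ell\leq r$. To \emph{clean} the list is to discard the entries with
$x\notin S$ and to keep, for every other $x$ that occurs, one entry with the
least $\ell$. This takes time linear in the length of the list, using one
auxiliary array indexed by the vertices, whose touched cells are reset
afterwards. The set $S$ is kept as a linked list together with a membership
array.

\medskip
\begin{algorithmic}
\REQUIRE $K\geq16\nabla_{r-1}(G)$.
\ENSURE the vertices are ordered so that $|W_r(u)|\leq K^r+1$ for all $u$.
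\STATE $S\leftarrow V(G)$; for each $v$, let $A[v]$ list the $(x,1)$ with
$xv\in E(G)$
\WHILE{$S\neq\emptyset$}
  \FORALL{$v\in S$, one after the other}
    \STATE clean $A[v]$
    \IF{$\sum_{(x,\ell)\in A[v]}K^{r-\ell}\leq K^r/2$}
      \STATE give $v$ the position $|S|$ in the order and remove $v$ from $S$
      \FORALL{$(x,a),(y,b)\in A[v]$ with $x\neq y$ and $a+b\leq r$}
        \STATE append $(y,a+b)$ to $A[x]$
      \ENDFOR
    \ENDIF
  \ENDFOR
\ENDWHILE
\end{algorithmic}
\medskip

\begin{theorem}
\label{th:order}
The algorithm stops in time $O(K^{2r}n)$, and the order it computes satisfies
$|W_r(u)|\leq K^r+1$ for every vertex $u$.
\end{theorem}

\begin{proof}
By \eqref{eq:rec}, the following holds throughout for distinct $x,y\in S$: the
list $A[x]$ has an entry $(y,\ell)$ if and only if $d_S(x,y)\leq r$, and the
least such $\ell$ is $d_S(x,y)$. So the test succeeds exactly when $v$ is
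light, and a freshly cleaned list $A[v]$ has at most $K^rL_S(v)$ entries. By
Lemma~\ref{lem:drop} no load ever increases. In particular removed vertices
stay light, and Lemma~\ref{lem:avg} applies at all times.

Consider a pass of the main loop which starts with $s$ vertices in $S$. Their
loads sum to at most $s/4$. Hence at least $s/2$ of them are light, and these
are removed during the pass. Moreover, at most $K^rs/4$ entries survive the
cleanings of this pass. As $s$ is at least halved each time, the tests and the
surviving entries cost $O(K^rn)$ in all. Each removal takes time $O(K^{2r})$,
so $O(m+K^{2r}n)$ entries are ever created, and each is discarded at most once.
This gives the time bound.

Finally let $x\in W_r(u)\setminus\{u\}$. Just before $x$ is removed, all other
vertices of a witnessing path, including $u$, are outside $S$. Thus
$w_S(u,x)\geq K^{-r}$, and by Lemma~\ref{lem:drop} the removal of $x$ lowers
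the load of $u$ by at least $K^{-r}/2$. This load was at most $1/2$ when $u$
was removed and is never negative. So there are at most $K^r$ such
vertices~$x$.
\end{proof}

\section{The augmentation theorem}
\label{sec:aug}

It is well known that weak reachability is compatible with both augmentation
rules (see \cite[Section~3.2]{NPRRS}). One order therefore decides the
direction of every arc, and we obtain the main theorem of \cite{NO2} with
explicit constants.

\begin{theorem}
\label{th:main}
Let $\mathcal C$ have expansion bounded by $f$ and let $c\geq1$. Put
$r=2^{c-1}$ and $K=\lceil16f(r-1)\rceil$. For $G\in\mathcal C$, a transitive
fraternal augmentation $\vec G_1\subseteq\dots\subseteq\vec G_c$ of $G$ can be
computed in time $O(cK^{2r}n)=O(n)$. Its digraphs are acyclic, have indegrees
at most $K^r$, and join only the pairs that the definition requires.
\end{theorem}

\begin{proof}
Order $V(G)$ by Theorem~\ref{th:order}. Direct every edge of $G$, and later
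every pair that one of the rules requires, from its smaller to its larger end.
This respects the first rule, because arcs $(x,z),(z,y)$ imply $x<z<y$.

We show by induction that each arc $(x,y)$ of $\vec G_i$ satisfies
$x\in W_{2^{i-1}}(y)$. This is clear for $i=1$. A new arc $(x,y)$ of
$\vec G_{i+1}$ comes from an arc $(x,z)$ of $\vec G_i$ and an arc of $\vec G_i$
between $z$ and $y$. The walks witnessing these two arcs have least vertices
$x$ and $\min(y,z)>x$. Their concatenation shows that $x\in W_{2^i}(y)$.

So all indegrees are at most $K^r$. To build $\vec G_{i+1}$, list for each
vertex the pairs of its in-neighbors and the in-neighbors of its in-neighbors.
Append the resulting arcs to the lists of in-neighbors, and discard repetitions
with an auxiliary array as before. This takes time $O(K^{2r}n)$.
\end{proof}

\begin{remark}
That the underlying graphs $G_c$ again have bounded expansion, which is the
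induction hypothesis in \cite{NO2}, is now a consequence. We shall not need it,
but here is the argument. Let $B_1,\dots,B_t$ be disjoint balls of radius at
most $s$ in $G_c$, and put $U_j=\{u:W_r(u)\cap B_j\neq\emptyset\}$. Each $U_j$
contains the paths witnessing the arcs within $B_j$, and is thus a ball of
radius at most $(s+1)r$ in $G$. No vertex is in more than $K^r+1$ of these
sets, and $U_i$ meets $U_j$ if $B_i$ and $B_j$ are adjacent in $G_c$. Take a
second order attaining $\wcol_R(G)$ for $R=4(s+1)r$, and let $u_j$ be the least
vertex of $U_j$ in it. In this order, if $U_i$ meets $U_j$ and $u_i\leq u_j$,
then $u_i\in W_R(u_j)$. Hence $\nabla_s(G_c)\leq(K^r+1)\wcol_R(G)$, which is
bounded by Theorem~\ref{th:order}.
\end{remark}

\section{Short distances}
\label{sec:dist}

From now on $G$ belongs to a fixed class with expansion bounded by $f$. Once
$r$ is chosen, we put $K=\lceil16f(r-1)\rceil$ and order $V(G)$ by
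Theorem~\ref{th:order}.

From each vertex $x$, run a breadth-first search to depth $r$ in the subgraph
induced by the vertices $u\geq x$. It visits $u$ exactly when $x\in W_r(u)$. We
then store at $u$ the vertex $x$ and the depth $\delta(x,u)$. Every adjacency
list is scanned at most $K^r+1$ times, so all the sets $W_r(u)$ are found in
linear time.

\begin{theorem}
For fixed $r\geq1$, after linear time preprocessing, $\min(r,\dist(u,v))$ can
be returned in constant time for any two vertices $u,v$.
\end{theorem}

\begin{proof}
Return the minimum of $r$ and of the sums $\delta(x,u)+\delta(x,v)$ over
$x\in W_r(u)\cap W_r(v)$. Each sum is at least $\dist(u,v)$. If
$\dist(u,v)\leq r$, the least vertex of a shortest path gives equality.
\end{proof}

\section{Low tree-depth colorings}

An \emph{elimination forest} of a graph is a rooted forest on its vertices in
which one end of each edge of the graph is an ancestor of the other. Its
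\emph{height} is the largest number of vertices on a path starting at a root.
The least possible height is the \emph{tree-depth}. The following way to pass
from an order to a coloring is due to Zhu \cite{Zhu}.

Fix $p\geq1$ and take $r=2^p$. Color the vertices in increasing order, giving
$u$ the first color not used on $W_r(u)\setminus\{u\}$. This takes linear time
and at most $K^r+1$ colors.

\begin{lemma}
\label{lem:center}
In a connected subgraph with at most $p$ colors, the color of the least vertex
occurs only once. In the terminology of \cite{NO2}, the coloring is
$(p+1)$-centered.
\end{lemma}

\begin{proof}
On a path of length at most $r$, the color of the least vertex occurs only
once. By induction on $j\leq p$, a path on $2^j$ vertices therefore has more
than $j$ colors: deleting its least vertex loses a color and leaves a subpath
on $2^{j-1}$ vertices. So all paths of the given subgraph have length less than
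$r$, and its least vertex is in $W_r(u)$ for each of its vertices $u$.
\end{proof}

\begin{theorem}
\label{th:color}
For fixed $p$, one can compute in linear time a coloring of $G$ with a bounded
number of colors and, for each set $I$ of at most $p$ colors, an elimination
forest of height at most $|I|$ of the subgraph $G_I$ induced by these colors.
\end{theorem}

\begin{proof}
Make the least vertex of each component of $G_I$ a root, delete it, and build
its subtrees recursively from the rest of the component. Each level takes
linear time and, by Lemma~\ref{lem:center}, removes a color from every
component.
\end{proof}

\section{Application to counting and listing subgraphs}

Eppstein \cite{Epp} counted the copies of a fixed graph in a planar graph in
linear time, by dynamic programming on pieces of bounded tree-width. His
procedure is quoted in \cite{NO2}. On elimination forests of bounded height a
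left-to-right version of it is enough.

\begin{theorem}
\label{th:count}
Fix a nonempty graph $H$. Given $G$ and $X\subseteq V(G)$, the subgraphs of $G$
that are isomorphic to $H$ and meet $X$ can be counted in time $O(n)$. They can
be listed in time $O(n+k)$, where $k$ is their number. The same holds for
induced subgraphs.
\end{theorem}

\begin{proof}
An \emph{embedding} is an injective map sending edges to edges. Each copy of
$H$ comes from $|\Aut(H)|$ embeddings. So it suffices to treat embeddings,
dividing the count at the end and printing only the lexicographically first
embedding of each copy. Apply Theorem~\ref{th:color} with $p=|V(H)|$. For each
of the boundedly many sets $I$, we treat the embeddings whose image has exactly
the colors in $I$.

List the forest of $G_I$ in preorder as $v_1,\dots,v_N$. Let $P_j$ consist of
$v_j$ and its ancestors, and let $P_0=\emptyset$. Then $|P_j|\leq p$ and
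$P_j\subseteq P_{j-1}\cup\{v_j\}$, and every earlier neighbor of $v_j$ is in
$P_{j-1}$. For $A\subseteq V(H)$ and an embedding $\varphi$ of $H[A]$ into
$G[\{v_1,\dots,v_j\}]$, the \emph{state} of $\varphi$ at time $j$ records $A$,
the restriction of $\varphi$ to $\varphi^{-1}(P_j)$, the set of colors of the
image, and whether the image meets $X$. There are boundedly many possible
states at each time.

In passing from time $j-1$ to time $j$, we either leave $v_j$ unused or place
some $a\notin A$ on it. The latter is allowed exactly when each neighbor of $a$
in $A$ is placed on a vertex of $P_{j-1}$ adjacent to $v_j$. For induced
copies, we also ask that no other vertex of $A$ be placed on such a vertex. The
state thus determines the allowed moves and the states they lead to. In linear
time we obtain a layered digraph of states, in which the required embeddings
correspond bijectively to the paths from the empty state at time $0$ to the
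\emph{accepting} states: those at time $N$ with $A=V(H)$, color set $I$, and
$X$ met. One forward sweep counts these paths, with integers at most $(n+1)^p$.

To list them, delete the states from which no accepting state can be reached.
Call a state \emph{idle} if its only remaining move leaves a vertex unused. A
backward sweep gives each idle state a pointer to the first non-idle state that
follows it. Enumerate the paths by backtracking, skipping idle states. The
leaves of the search tree are the embeddings, and each inner node either has at
least two children or places a vertex of $H$. So the tree has $O(p)$ nodes per
embedding.
\end{proof}

\begin{corollary}
For a fixed integer $p$ and a fixed first-order sentence $\phi$, one can decide
in linear time whether $G[Y]\models\phi$ for some set $Y$ of at most $p$
vertices. In particular, one can decide in linear time whether a fixed graph
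has a homomorphism to $G$.
\end{corollary}

\begin{proof}
Each of these properties says that $G$ has an induced subgraph from a fixed
finite list. Apply Theorem~\ref{th:count} with $X=V(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} L.~Barenboim and M.~Elkin, \emph{Sublogarithmic distributed MIS
algorithm for sparse graphs using Nash-Williams decomposition}, Distrib.
Comput. \textbf{22} (2010), 363--379.

\bibitem{BLS} M.~Breen-McKay, B.~Lavallee, and B.~D. Sullivan, \emph{Hardness
of the generalized coloring numbers}, arXiv:2112.10562.

\bibitem{DGJOR} J.~Dreier, J.~Gajarsk\'y, Y.~Jiang, P.~Ossona de Mendez, and
J.-F. Raymond, \emph{Twin-width and generalized coloring numbers},
arXiv:2104.09360.

\bibitem{Dv} Z.~Dvo\v r\'ak, \emph{Constant-factor approximation of the
domination number in sparse graphs}, European J. Combin. \textbf{34} (2013),
833--840.

\bibitem{DKT} Z.~Dvo\v r\'ak, D.~Kr\'al', and R.~Thomas, \emph{Deciding
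first-order properties for sparse graphs}, Proc. FOCS 2010, 133--142.

\bibitem{Epp} D.~Eppstein, \emph{Subgraph isomorphism in planar graphs and
related problems}, J. Graph Algorithms Appl. \textbf{3} (1999), no.~3, 1--27.

\bibitem{GSSD} R.~Geisberger, P.~Sanders, D.~Schultes, and D.~Delling,
\emph{Contraction hierarchies: faster and simpler hierarchical routing in road
networks}, Proc. WEA 2008, 319--333.

\bibitem{GKRSS} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and
K.~Stavropoulos, \emph{Coloring and covering nowhere dense graphs}, SIAM J.
Discrete Math. \textbf{32} (2018), 2467--2481.

\bibitem{HQ} S.~Har-Peled and K.~Quanrud, \emph{Approximation algorithms for
polynomial-expansion and low-density graphs}, SIAM J. Comput. \textbf{46}
(2017), 1712--1744.

\bibitem{KY} H.~A. Kierstead and D.~Yang, \emph{Orderings on graphs and game
coloring number}, Order \textbf{20} (2003), 255--264.

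\bibitem{LS} N.~Linial and M.~Saks, \emph{Low diameter graph decompositions},
Combinatorica \textbf{13} (1993), 441--454.

\bibitem{MB} D.~W. Matula and L.~L. Beck, \emph{Smallest-last ordering and
clustering and graph coloring algorithms}, J. ACM \textbf{30} (1983), 417--427.

\bibitem{MPX} G.~L. Miller, R.~Peng, and S.~C. Xu, \emph{Parallel graph
decompositions using random shifts}, Proc. SPAA 2013, 196--203.

\bibitem{NPRRS} W.~Nadara, M.~Pilipczuk, R.~Rabinovich, F.~Reidl, and
S.~Siebertz, \emph{Empirical evaluation of approximation algorithms for
generalized graph coloring and uniform quasi-wideness}, arXiv:1802.09801.

\bibitem{NO1} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Grad and classes
with bounded expansion I. Decompositions}, European J. Combin. \textbf{29}
(2008), 760--776.

\bibitem{NO2} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Grad and classes
with bounded expansion II. Algorithmic aspects}, European J. Combin.
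\textbf{29} (2008), 777--791. Numbering refers to the arXiv version of August
2005.

\bibitem{Sie} S.~Siebertz, \emph{On the generalized coloring numbers},
arXiv:2501.08698.

\bibitem{SC} \emph{Strong coloring numbers and shallow minors}, preprint,
December 2026, arXiv:2612.20039.

\bibitem{Zhu} X.~Zhu, \emph{Colouring graphs with bounded generalized colouring
number}, Discrete Math. \textbf{309} (2009), 5562--5568.

\end{thebibliography}

\end{document}
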